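\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,algorithm,algpseudocode,xspace,hyperref}
\newcommand{\msc}{\textsc{MSC}\xspace}
\newcommand{\psmc}{\textsc{pSMC}\xspace}
\newcommand{\mcc}{\textsc{MCC}\xspace}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{{\bf E}}

\begin{document}
\title{Near-Linear-Time Sum Colorings and Arbitrary Monotone Color Costs in Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Sum Colorings and Monotone Color Costs in Chordal Graphs}
\institute{}
\maketitle

\begin{abstract}
DeHaan and Friggstad approximate weighted minimum sum coloring on chordal graphs within $1.796+\epsilon$. We strengthen this in two directions. First, we reach the ratio $1+\epsilon$ in randomized near-linear time, with dependence $2^{\poly(1/\epsilon)}$ on the accuracy. Second, in time $n^{\poly(1/\epsilon)}$ we reach the same ratio for arbitrary nondecreasing vertex costs, including hard deadlines, provided each color may be stretched by a factor $1+\epsilon$. Under the randomized Exponential Time Hypothesis, both dependences on $\epsilon$ are optimal up to the degree of the polynomial.
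\end{abstract}

\section{Introduction}

We study the scheduling of jobs whose conflicts form a graph $G=(V,E)$ with $n$ vertices and $m$ edges. Colors are positive integers and represent time slots.

\begin{definition}
In \textsc{Preemptive Sum Multicoloring} (\psmc), each vertex $v$ has a weight $w_v\ge0$, an integer length $p_v\ge1$ and an integer release time $r_v\ge0$. It must receive $p_v$ colors greater than $r_v$, none shared with a neighbor. We minimize $\sum_v w_vC_v$, where $C_v$ is the largest color of $v$. Weighted \textsc{Minimum Sum Coloring} (\msc) is the case where all $p_v=1$ and all $r_v=0$.
\end{definition}

Our graphs are chordal, meaning that their only induced cycles are triangles. This class lies between the interval graphs and the perfect graphs. On interval graphs \msc is NP-hard \cite{Sz,Marx}, and Halld\'orsson, Kortsarz and Shachnai gave a $1.796$-approximation \cite{HKS}. On perfect graphs, Gandhi et al.\ obtained the ratios $3.591$ for \msc and $5.436$ for \psmc \cite{GHKS}. Approximation schemes are known for planar graphs and for bounded treewidth \cite{HK}. The closest earlier work is the $(1.796+\epsilon)$-approximation of DeHaan and Friggstad for weighted \msc on chordal graphs \cite{DF}, which is the best published ratio we know of. Table~\ref{tab} gives a comparison.

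\begin{table}
\centering
\def\arraystretch{1.3}
\caption{Approximation ratios on chordal graphs. Bold entries are proved here.}\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
Problem & earlier & here & time \\ \hline
Weighted \msc & $1.796+\epsilon$ \cite{DF} & $\boldsymbol{1+\epsilon}$ & $2^{\poly(1/\epsilon)}\cdot$ near-linear\\ \hline
\psmc & $5.436$ \cite{GHKS} & $\boldsymbol{1+\epsilon}$ & $2^{\poly(1/\epsilon)}\cdot$ polynomial\\ \hline
Monotone costs, stretch $1+\epsilon$ & -- & $\boldsymbol{1+\epsilon}$ & $n^{\poly(1/\epsilon)}$\\ \hline
\end{tabular}
\end{table}

Our first result is a fast approximation scheme. Its running time counts arithmetic operations and biased coin tosses.

\begin{theorem}\label{thm:fast}
For every $\epsilon\in(0,1)$, a randomized algorithm for weighted \msc on chordal graphs returns a proper coloring of expected cost at most $(1+\epsilon)OPT$ in time
\[2^{\poly(1/\epsilon)}(n+m)+O((n+m)\log n).\]
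The same guarantee holds for \psmc with additional time $\poly(1/\epsilon)(n^2+\log T)$, where $T=\max_v(r_v+p_v)$.
\end{theorem}

Table 1 of \cite{DF} lists \msc as APX-hard on interval graphs. Our results contradict that entry unless P $=$ NP (see Remark~\ref{rem:det} for a deterministic scheme). As we recall it, the claim originates in a thesis of Gonen, which we have not been able to consult. The NP-hardness proved in \cite{Sz,Marx} is consistent with our results.

An algorithm for a weighted sum may treat a small fraction of the vertices badly. Our second result controls every vertex, and so it applies to far more general objectives.

\begin{definition}
In \textsc{Monotone Cost Coloring} (\mcc), each vertex has a nondecreasing function $f_v:\{1,\dots,n\}\to\mathbb Q_{\ge0}\cup\{\infty\}$. We seek a proper coloring $\phi:V\to\{1,\dots,n\}$ minimizing $\sum_v f_v(\phi(v))$.
\end{definition}

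Costs in $\{0,\infty\}$ express hard deadlines. Deciding whether these can be met is the $\mu$-coloring problem, which is NP-complete on chordal graphs \cite{BDM}. Thus some relaxation is needed to obtain any finite ratio. An arbitrarily small stretch of the colors is enough.

\begin{theorem}\label{thm:general}
For every $\epsilon\in(0,1)$ and every instance of \mcc on a chordal graph, we can find a proper coloring $\phi$ and targets $\tau_v\in\{1,\dots,n\}$ such that
\[\phi(v)\le(1+\epsilon)\tau_v\ \text{ for every }v,\qquad \sum_v f_v(\tau_v)\le(1+\epsilon)OPT.\]
The output is always correct. The expected running time is $n^{\poly(1/\epsilon)}$ times a polynomial in the input length.
\end{theorem}

Taking $f_v(t)=w_vt^q$ gives an approximation scheme for each weighted $\ell_q$-norm of the colors. Taking deadlines, we meet all of them within a factor $1+\epsilon$ whenever they are feasible. Taking $f_v(t)=w_v$ for $t>k$ and $0$ otherwise, we make $G$ colorable with $(1+\epsilon)k$ colors by deleting at most $1+\epsilon$ times the weight needed to make it $k$-colorable.

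One may ask for a better dependence on $\epsilon$, or for Theorem~\ref{thm:fast} without preemption. The next two results limit both hopes.

\begin{theorem}\label{thm:eth}
Assume the randomized Exponential Time Hypothesis. The guarantee of Theorem~\ref{thm:fast} cannot be obtained in time $2^{(1/\epsilon)^{o(1)}}n^{O(1)}$. The guarantee of Theorem~\ref{thm:general} cannot be obtained in time $g(\epsilon)n^{o(1/\epsilon)}$ for any computable $g$, even for costs in $\{0,\infty\}$.
\end{theorem}

\begin{theorem}\label{thm:np}
If the colors of each vertex must be consecutive, then weighted sum multicoloring has no PTAS unless P $=$ NP, even on split graphs with all release times zero.
\end{theorem}

\noindent{\bf Organization}\\
After an overview of the methods, Section~\ref{sec:fast} derives Theorem~\ref{thm:fast} from a lemma about a labeling problem. Section~\ref{sec:sample} proves that lemma. Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:hard} contains the lower bounds.

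\subsection{Our Techniques}

Fix a perfect elimination ordering of $G$, which can be found in linear time \cite{Gol}. In this ordering, the set $K_v$ consisting of $v$ and its earlier neighbors is a clique. Every clique is contained in $K_v$ for its last vertex $v$. We group the colors into geometrically growing blocks, as is usual in scheduling. It then suffices to assign work to blocks without overloading any $K_v$. Dynamic programming does this when cliques are small \cite{YG}, and independent rounding does it when blocks are large. DeHaan and Friggstad use these two cases in their scheme for the maximum $k$-colorable subgraph \cite{DF}. We borrow their second-moment rounding and their rule of discarding $v$ when $K_v$ is overloaded. The new difficulty is that both cases occur in one instance.

\medskip\noindent{\bf Sampling for Weighted Sums}\\
We keep the jobs that are long compared with their estimated completion times, and we sample the rest. Nearly all sets $K_v$ then shrink to size $\poly(1/\epsilon)$, so the sample can be solved by dynamic programming. We retain only the decisions about long jobs. To see that these extend to the whole instance, we show that the sample preserves the Lagrangian dual for all multipliers at once. The tool is Maurer's contraction inequality \cite{Mau}. Duality was used to analyze samples of dense constraint problems by Alon et al.\ \cite{AFKK}. For a related assignment problem on intervals, Hwang \cite{Hw} shrinks cliques by merging jobs according to the order of their endpoints.

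\medskip\noindent{\bf Linear Programming for Monotone Costs}\\
With hard deadlines no vertex can be discarded, and independent rounding is safe only in blocks of size $\Omega(\log n)$. For the early blocks we use a dynamic program that remembers a random sample of its own decisions. The sample is reliable because each coin is tossed after the decision it may record; this is the robustness of sampling studied by Ben-Eliezer and Yogev \cite{BY}. Each vertex then switches from this program to independent rounding at its own random threshold. The LP is solved by the round-or-cut method of Carr et al.\ \cite{CFLP}.

\section{A Near-Linear-Time Scheme for \msc}\label{sec:fast}

We work with \psmc throughout this section and the next. In the whole paper $\delta=\Theta(\epsilon)$ is sufficiently small, and $1/\delta\ge8$ is an integer. We write $p(S)=\sum_{u\in S}p_u$ and $x^+=\max(x,0)$.

\subsection{Blocks and Estimates}

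Let $t_1=1$, $b_j=\lceil\delta t_j\rceil$ and $t_{j+1}=t_j+b_j$. \emph{Block} $j$ consists of the $b_j$ colors $t_j,\dots,t_{j+1}-1$. We often use
\[\delta t_j\le b_j\le t_j,\qquad t_{j+1}-1\le(1+\delta)t_j\le t_{j+1}.\]

\begin{lemma}\label{lem:color}
Let $\beta\ge1+\delta$, and let integers $a_{uj}\ge0$ satisfy $\sum_{u\in K_v}a_{uj}\le\beta b_j$ for all $v,j$. We can give each $v$, for each $j$, a set of $a_{vj}$ colors in $[t_{j+1}-1,\beta^3t_j]$, so that sets belonging to the same vertex or to adjacent vertices are disjoint.
\end{lemma}
\begin{proof}
Reserve for $j$ the palette $\lfloor\beta t_j\rfloor,\dots,\lfloor\beta t_{j+1}\rfloor-1$, which has at least $\lfloor\beta b_j\rfloor$ colors. Its first color is at least $t_{j+1}-1$, and its last is at most $(2\beta-1)(t_{j+1}-1)\le\beta^3t_j$. Process the vertices in order. Give $v$ the first $a_{vj}$ colors of the palette that its earlier neighbors do not use.\qed
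\end{proof}

If each vertex needs $O(1)$ colors, this takes linear time. In general we store color sets as unions of intervals. Each vertex creates at most one new endpoint in a palette, so each nonzero $a_{vj}$ takes $O(n)$ time.

We next estimate the completion times, using the primal-dual algorithm of Mastrolilli et al.\ for concurrent open shop \cite{MQSSU}. We include the proof to verify the running time.

\begin{lemma}\label{lem:est}
In $O((n+m)\log n)$ time we can find integers $d_v\ge r_v+p_v$ with $W:=\sum_v w_vd_v\le3\,OPT$ and
\begin{equation}\label{eq:est}
p(\{u\in K_v:d_u\le t\})\le t\qquad\text{for all }v\in V,\ t\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Start with $R=V$ and densities $w_u/p_u$. In round $i$, let $Q_i$ be a set $K_v\cap R$ of largest total length $L_i$. Subtract the smallest density $\theta_i$ in $Q_i$ from all densities in $Q_i$. Remove from $R$ a vertex $u\in Q_i$ whose density is now zero, and put $e_u=L_i$. Continue until $R$ is empty.

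The $L_i$ are nonincreasing and $w_u=\sum_{i:u\in Q_i}\theta_ip_u$. Hence $\sum_u w_ue_u\le\sum_i\theta_iL_i^2$. In any schedule, ordering the clique $Q_i$ by completion time gives $\sum_{u\in Q_i}p_uC_u\ge L_i^2/2$. Thus $\sum_u w_ue_u\le2\,OPT$. When the first vertex of $\{u\in K_v:e_u\le t\}$ is removed, this whole set is in $R$, so its length is at most $t$. Therefore $d_u=\max(e_u,r_u+p_u)$ has the required properties.

Keep the sets $K_v\cap R$ in linked lists and their lengths in a heap. The round that removes $u$ scans at most $\deg(u)+1$ vertices and updates at most $\deg(u)+1$ sets.\qed
\end{proof}

\subsection{The Labeling Problem}

Put $D=\delta^{-5}$. The \emph{window} of $v$ is $J_v=\{j:\delta^3d_v\le t_j\le d_v/\delta^2\}$. It contains the first block $j_v$ with $t_{j_v}\ge\delta d_v$. Moreover,
\begin{equation}\label{eq:win}
|J_v|\le D,\qquad\text{and}\qquad J_u\cap J_v\ne\emptyset\ \Longrightarrow\ d_u\le Dd_v.
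\end{equation}
A \emph{label} of $v$ is a vector $\alpha$ indexed by blocks, of one of two kinds.
\begin{itemize}
\item The entries of $\alpha$ are nonnegative multiples of $\lceil p_v/D\rceil$ with sum in $[p_v,2p_v]$, and $\alpha_j>0$ only if $j\in J_v$ and $t_{j+1}-1>r_v$. The cost is $c_v(\alpha)=w_vt_j$ for the last $j$ with $\alpha_j>0$.
\item $\alpha=0$, at cost $c_v(0)=w_vd_v/\delta^2$. We then call $v$ \emph{postponed}.
\end{itemize}
A vertex has at most $(2D+1)^D$ labels. A \emph{labeling} $a$ chooses a label $a_v$ for each $v$. Its \emph{load} at $(v,j)$ is $\sum_{u\in K_v}a_{uj}$. Put $\hat b_j=(1+3\delta)b_j$.

\begin{lemma}\label{lem:exists}
Some labeling has cost at most $OPT+2\delta W$ and load at most $\hat b_j$ at every $(v,j)$.
\end{lemma}
\begin{proof}
Take an optimal schedule and postpone every $v$ with $C_v>d_v/\delta^2$. This does not increase the cost. For the other vertices, count the colors they use in each block. These counts have loads at most $b_j$.

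Move the work of $v$ in blocks before $J_v$ to block $j_v$. If anything moves, then $j_v>1$, so $t_{j_v}<2\delta d_v$. The cost therefore rises by at most $2\delta W$ in total. Work moved into block $j$ comes from blocks $i$ with $t_i<\delta^2t_j$. These blocks contain at most $2\delta^2t_j\le2\delta b_j$ colors, and a clique uses each color at most once. So each load rises by at most $2\delta b_j$.

Finally, round each entry of $v$ up to a multiple of $\lceil p_v/D\rceil$. This adds at most $p_v/D$ per entry and at most $p_v$ in all, so the result is a label. If $j\in J_u$ then $d_u\le t_j/\delta^3$. By \eqref{eq:est}, each load rises by at most $t_j/(\delta^3D)\le\delta b_j$.\qed
\end{proof}

We replace the load constraints by penalties. Here and in Section~\ref{sec:sample}, $\sum_{v,j}$ ranges over the pairs with $j\in J_v$. Define
\[F(a)=\sum_u c_u(a_u)+\sum_{v,j}D^2w_v\Big(\sum_{u\in K_v}a_{uj}-\hat b_j\Big)^+.\]
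The following lemma is proved in Section~\ref{sec:sample}.

\begin{lemma}\label{lem:label}
Suppose that \eqref{eq:est} holds and that $\sum_{u\in K_v}p_u/d_u\le D^2$ for every $v$. In time $2^{\poly(D)}(n+m)$ we can find a random labeling $a$ with $\E[F(a)]\le\min F+\delta W$.
\end{lemma}

\subsection{The Algorithm and Analysis}

Call $\lfloor\log_D d_v\rfloor$ the \emph{level} of $v$.

\begin{algorithm}[H]
\caption{SumColor$(G)$}\label{alg:main}
\begin{algorithmic}[1]
\State compute the estimates $d_v$, the windows and the labels
\State choose the residue modulo $D$ whose levels carry the least total $w_vd_v$, and postpone the vertices on these levels
\State form $G'$ by deleting these vertices and all edges whose ends are separated by one of these levels
\State label $G'$ using Lemma~\ref{lem:label}
\State simultaneously postpone all $v$ whose load in $G'$ at some $(v,j)$, $j\in J_v$, exceeds $\hat b_j+\delta b_j$
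\State put all $p_v$ units of each postponed $v$ in the last block of $J_v$
\State color $G$ using Lemma~\ref{lem:color} with $\beta=1+6\delta$, and discard surplus colors
\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorem~\ref{thm:fast}]
The graph $G'$ is a disjoint union of induced subgraphs of $G$, so it inherits the ordering and \eqref{eq:est}. Each of its cliques meets fewer than $D$ levels. By \eqref{eq:est}, each level contributes at most $D$ to the sum of $p_u/d_u$ over the clique. Hence Lemma~\ref{lem:label} applies.

We first check the loads. Fix a clique of $G$ and a block $j$, and consider the vertices of the clique that use $j$ after Step 5. By \eqref{eq:win} their levels differ by at most one, so they form a clique of $G'$. The last of them survived Step 5, so their load is at most $(1+4\delta)b_j$. A vertex $u$ placed in block $j$ in Step 6 has $d_u<\delta^2t_{j+1}\le2\delta b_j$. By \eqref{eq:est}, such vertices add at most $2\delta b_j$. They also satisfy $t_{j+1}-1\ge d_u>r_u$. Thus Step 7 gives a feasible schedule.

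The vertices postponed in Step 2 cost at most $W/(D\delta^2)\le\delta W$. A vertex postponed in Step 5 was paying a penalty greater than $D^2w_v\delta b_j\ge Dw_vd_v\ge c_v(0)$. So the labels on $G'$ after Step 5 cost at most $F(a)$, where $a$ is the labeling from Step 4. In the final schedule, $w_vC_v$ is at most $\beta^3$ times the cost of the label of $v$. By Lemmas~\ref{lem:est}--\ref{lem:label}, the expected cost is at most
\[(1+6\delta)^3(OPT+4\delta W)\le(1+6\delta)^3(1+12\delta)OPT\le(1+\epsilon)OPT.\]

Only $O(\delta^{-1}\log(nT/\delta))$ blocks are needed, and windows and levels are found by sorting the $d_v$. The time bounds now follow from those given for Lemmas~\ref{lem:color}, \ref{lem:est} and~\ref{lem:label}.\qed
\end{proof}

\section{Solving the Labeling Problem on a Sample}\label{sec:sample}

We prove Lemma~\ref{lem:label}. Let $\pi_u=\min(1,D^{10}p_u/d_u)$. Call $u$ \emph{long} if $\pi_u=1$ and \emph{short} otherwise. Form a sample $S$ by including each $u$ independently with probability $\pi_u$. Put $z_u=1/\pi_u$ for $u\in S$ and $z_u=0$ otherwise, and define
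\[F_z(a)=\sum_u z_uc_u(a_u)+\sum_{v,j}D^2w_v\Big(\sum_{u\in K_v}z_ua_{uj}-\hat b_j\Big)^+.\]
This function depends only on the labels of $S$, but it keeps the penalty terms of all vertices. We will nearly minimize $F_z$, fix the resulting labels of the long vertices, and then label all short vertices afresh.

One variance calculation will be used several times.

\begin{lemma}\label{lem:var}
For each $v$ and $j\in J_v$, let $X_{vj}$ be a sum of independent mean-zero variables, one for each short $u\in K_v$ with $j\in J_u$. Suppose the variable for $u$ has variance at most $4p_u^2/\pi_u$. Then $\E[X_{vj}^2]\le4d_v^2/D^8$, and
\[\sum_{v,j}D^2w_v\,\E|X_{vj}|\le2W/D.\]
\end{lemma}
\begin{proof}
For short $u$ we have $p_u^2/\pi_u=p_ud_u/D^{10}$. The vertices in the sum have $d_u\le Dd_v$ by \eqref{eq:win}, and total length at most $Dd_v$ by \eqref{eq:est}. This gives the first bound. Hence $\E|X_{vj}|\le2d_v/D^4$, and the second bound follows from $|J_v|\le D$.\qed
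\end{proof}

\subsection{Labeling the Sample}

\begin{lemma}\label{lem:dp}
In time $2^{\poly(D)}(n+m)$ we can find a labeling $\hat a$ of $S$ such that $\E[F_z(\hat a)]\le\min F+6W/D$.
\end{lemma}
\begin{proof}
Call a vertex $v$ \emph{crowded} if $K_v\setminus\{v\}$ contains more than $L=6D^{12}$ sampled vertices. The expected number is at most $D^{12}$. By the Chernoff bound, $v$ is crowded with probability at most $2^{-L}\le D^{-10}$. This event is independent of $z_v$.

Give label $0$ to the crowded vertices and omit their penalty terms from $F_z$. We minimize the remaining function exactly. Its variables are the labels of the set $S'$ of uncrowded sampled vertices, and each of its terms depends on a clique in $S'$. Eliminate the variables in reverse order. When $u$ is reached, all terms involving it depend only on $S'\cap K_u$, which has at most $L+1$ vertices. Replace these terms by a table of their minimum sum over the label of $u$. The new term again depends on a clique. There are $O(n)$ tables of size $2^{\poly(D)}$, and backtracking gives a minimizer $\hat a$.

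Let $a^*$ minimize $F$. Lemma~\ref{lem:var}, applied to the variables $(z_u-1)a^*_{uj}$, gives $\E[F_z(a^*)]\le F(a^*)+2W/D$. Changing the labels of crowded vertices to $0$ increases no load, and adds at most $D^{-10}W/\delta^2\le W/D$ to the expected cost.

It remains to restore the omitted penalties. Under any labeling, the sampled load at $(v,j)$ is at most $\Lambda_{vj}=\sum_{u\in K_v:j\in J_u}2p_uz_u$. Its mean is at most $2Dd_v$, so Lemma~\ref{lem:var} gives $\E[\Lambda_{vj}^2]\le(3Dd_v)^2$. By Cauchy--Schwarz, the omitted penalties have expectation at most
$\sum_{v,j}D^2w_v\cdot D^{-5}\cdot3Dd_v\le3W/D$.\qed
\end{proof}

\subsection{Extending to All Vertices}

Let $\mathcal Y$ be the box of vectors $y=(y_{vj})_{v\in V,j\in J_v}$ with $0\le y_{vj}\le D^2w_v$. Define
\[\mathcal L(a,y)=\sum_u c_u(a_u)+\sum_{v,j}y_{vj}\Big(\sum_{u\in K_v}a_{uj}-\hat b_j\Big),\]
so that $F(a)=\max_{y\in\mathcal Y}\mathcal L(a,y)$. For $j\in J_u$, let $Y_{uj}(y)$ be the sum of $y_{vj}$ over all $v$ with $u\in K_v$ and $j\in J_v$. Put
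\[g_u(y)=\min_\alpha\Big(c_u(\alpha)+\sum_{j\in J_u}\alpha_jY_{uj}(y)\Big),\qquad g(y)=\sum_u g_u(y)-\sum_{v,j}y_{vj}\hat b_j.\]
Here $\alpha$ ranges over all labels of $u$ if $u$ is short, and $\alpha=\hat a_u$ if $u$ is long. Thus $g(y)$ is the minimum of $\mathcal L(a,y)$ over the labelings that agree with $\hat a$ on long vertices. For short $u$, the function $g_u$ does not depend on the sample.

We use the following inequality of Maurer \cite{Mau}. Let $h_u$ be real functions and $H_u$ vector-valued functions on a countable set, with $h_u(y)-h_u(y')\le\|H_u(y)-H_u(y')\|_2$ for all $y,y'$. If $\sigma_u$ and $\sigma_{uj}$ are independent uniform signs, then
\begin{equation}\label{eq:maurer}
\E\sup_y\sum_u\sigma_uh_u(y)\le\sqrt2\;\E\sup_y\sum_u\sum_j\sigma_{uj}H_u(y)_j.
\end{equation}
For continuous functions this holds on $\mathcal Y$ too, by passing to a dense subset.

\begin{lemma}\label{lem:dual}
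$\E[\max_{y\in\mathcal Y}g(y)]\le\min F+12W/D$.
\end{lemma}
\begin{proof}
For every $y\in\mathcal Y$ we have $F_z(\hat a)\ge\sum_u z_ug_u(y)-\sum_{v,j}y_{vj}\hat b_j$. Since $z_u=1$ for long $u$,
\[\max_y g(y)\le F_z(\hat a)+Z,\qquad\text{where }Z=\sup_y\sum_{u\text{ short}}(1-z_u)g_u(y).\]
By Lemma~\ref{lem:dp}, it suffices to show $\E[Z]\le6W/D$.

Let $z'$ be an independent copy of $z$. We have $\E[z'_u]=1$, and the differences $z'_u-z_u$ are independent and symmetric. Therefore
\[\E[Z]\le\E\sup_y\sum_{u\text{ short}}\sigma_u(z'_u-z_u)g_u(y)\le2\,\E\sup_y\sum_{u\text{ short}}\sigma_uz_ug_u(y).\]
Every label of $u$ has Euclidean norm at most $2p_u$. So for fixed $z$, \eqref{eq:maurer} applies with $h_u=z_ug_u$ and $H_u=2p_uz_u(Y_{uj})_{j\in J_u}$. The sum on its right side equals $\sum_{v,j}y_{vj}X_{vj}$, where
\[X_{vj}=\sum_{u\in K_v\text{ short},\ j\in J_u}2\sigma_{uj}p_uz_u.\]
Its supremum over $\mathcal Y$ is at most $\sum_{v,j}D^2w_v|X_{vj}|$. Over the choice of both $\sigma$ and $z$, the summands of $X_{vj}$ are independent, with mean zero and variance $4p_u^2/\pi_u$. Lemma~\ref{lem:var} gives $\E[Z]\le4\sqrt2\,W/D\le6W/D$.\qed
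\end{proof}

We could now label the short vertices by solving and rounding an LP. To keep the time linear, we use Zinkevich's online gradient method \cite{Zin} in place of an LP solver.

\begin{proof}[of Lemma~\ref{lem:label}]
Start with $y^1=0$. For $i=1,\dots,D^{10}$, let $a^i$ consist of labels attaining the minima $g_u(y^i)$, so that $\mathcal L(a^i,y^i)=g(y^i)$. Put $s^i_{vj}=\sum_{u\in K_v}a^i_{uj}-\hat b_j$. Let $y^{i+1}_{vj}$ be the point of $[0,D^2w_v]$ nearest to $y^i_{vj}+\gamma_vs^i_{vj}$, where $\gamma_v=w_v/(2D^4d_v)$. Each round takes time $2^{\poly(D)}(n+m)$.

Both the load and $\hat b_j$ lie in $[0,2Dd_v]$, so $|s^i_{vj}|\le2Dd_v$. Fix $y\in\mathcal Y$ and a coordinate $(v,j)$ with $w_v>0$, and drop the subscripts. Summing the inequalities $(y^{i+1}-y)^2\le(y^i+\gamma s^i-y)^2$ gives
\[\sum_i(y-y^i)s^i\le\frac{(D^2w_v)^2}{2\gamma}+\frac\gamma2D^{10}(2Dd_v)^2=2D^8w_vd_v.\]
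Coordinates with $w_v=0$ contribute nothing. Summing over all coordinates yields
\begin{equation}\label{eq:regret}
\max_{y\in\mathcal Y}\ D^{-10}\sum_i\mathcal L(a^i,y)\le\max_{y\in\mathcal Y}g(y)+2W/D.
\end{equation}

Now let each $u$ independently choose a uniform index $i$ and take $a_u=a^i_u$. Condition on the sample. The left side of \eqref{eq:regret} is the expected label cost of $a$ plus the penalties of its expected loads. Only short vertices have random labels. By Lemma~\ref{lem:var}, the deviations of the loads add at most $2W/D$ to the expected penalty. Averaging over the sample and using Lemma~\ref{lem:dual}, we get $\E[F(a)]\le\min F+16W/D\le\min F+\delta W$.\qed
\end{proof}

\section{An LP-Based Scheme for \mcc}\label{sec:general}

From the preceding sections we need only the blocks and Lemma~\ref{lem:color}. An \emph{assignment} gives each vertex $v$ a block $a(v)$ with $t_{a(v)}\le n$, at cost $\sum_v f_v(t_{a(v)})$. An assignment, possibly partial, is \emph{$\beta$-feasible} if each $K_v$ has at most $\beta b_j$ vertices in each block $j$. By monotonicity, an optimal coloring gives a $1$-feasible assignment of cost at most $OPT$. By Lemma~\ref{lem:color}, it suffices to find a $(1+O(\delta))$-feasible assignment of cost at most $(1+O(\delta))OPT$ and to put $\tau_v=t_{a(v)}$.

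\subsection{The LP}

Let $P$ be the set of vectors $x\ge0$ with
\[\sum_j x_{vj}=1\quad\forall\,v,\qquad\sum_{u\in K_v}x_{uj}\le b_j\quad\forall\,v,j,\]
where $x_{vj}=0$ if $t_j>n$ or $f_v(t_j)=\infty$. At most $n^2$ pairs $(v,j)$ have $t_j\le n$. Write $f(x)=\sum_v\sum_j f_v(t_j)x_{vj}$, omitting the variables fixed to zero, and write $x_{v,\le i}=\sum_{j\le i}x_{vj}$. Summing the clique constraints shows that, for $x\in P$,
\begin{equation}\label{eq:few}
|\{u\in K_v:x_{u,\le i}>\delta\}|\le t_{i+1}/\delta.
\end{equation}

Assume $n\ge2$. Put $\eta=\delta/12$ and $\lambda=\delta^{-2}\lceil3\ln(n^2/\eta)\rceil$, so that $n^2e^{-\delta^2\lambda/3}\le\eta$. Let $j_0$ be the first block with $b_{j_0}>\lambda$, and put
\[h=j_0+\delta^{-4},\qquad\omega=t_{h+1}/\delta,\qquad U(x)=\{v:x_{v,\le h}>\delta\}.\]
Then $t_{j_0}\le2\lambda/\delta$ and $\omega\le2^{\poly(1/\delta)}\lambda$. By \eqref{eq:few}, cliques in $U(x)$ have at most $\omega$ vertices. We strengthen $P$ on such sets.

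\begin{lemma}\label{lem:memory}
Let $U\subseteq V$ have no clique larger than $\omega$. In time $n^{\poly(1/\delta)}$ we can write a linear system whose projection $P_U$ onto the variables $x$ has the following properties.
\begin{enumerate}
\item[(a)] $P_U$ contains the incidence vector of every $1$-feasible assignment.
\item[(b)] Given $x\in P_U$, we can sample $\psi:U\to\{1,\dots,h,\infty\}$ with $\Pr[\psi(v)=j]=x_{vj}$ for all $v\in U$ and $j\le h$. Reading $\infty$ as unassigned, $\psi$ is $(1+3\delta)$-feasible with probability at least $1-2\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define a recording probability $\rho_j$ and a cap $k_j$ by
\[(\rho_j,k_j)=(1,b_j)\ \text{ for }j<j_0,\qquad(\rho_j,k_j)=(\lambda/b_j,(1+\delta)\lambda)\ \text{ for }j_0\le j\le h.\]
Consider the following process on the vertices of $U$, taken in order. Let $L_v$ be the set of earlier neighbors of $v$ in $U$. The \emph{state} of $v$ is the set of recorded pairs $(u,j)$ with $u\in L_v$. A \emph{policy} draws $\psi(v)$ from a distribution depending only on $v$ and its state. The choices are $\infty$ and the blocks $j\le h$ with $t_j\le n$. After a block $j$ is chosen, we toss a coin that shows heads with probability $\rho_j$. If the state already has $k_j$ pairs with block $j$, we raise an \emph{alarm} and record nothing. Otherwise we record $(v,j)$ if the coin shows heads.

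No clique has more than $k_j$ recorded pairs with block $j$, because the last vertex to be recorded sees all the others. So a vertex has at most $\prod_{j\le h}(e\omega/k_j)^{k_j}$ states. The logarithm of this number is at most
\[\sum_{j\le h}k_j\ln\frac{e\omega}\lambda+\sum_{j<j_0}b_j\ln\frac\lambda{b_j}\le\poly(1/\delta)\,\lambda.\]
For the first sum we used $\sum_j k_j\le t_{j_0}+2\lambda(\delta^{-4}+1)$. For the second we used $b_j\ln(\lambda/b_j)\le\sqrt{\lambda b_j}\le\sqrt{\lambda t_j}$ and the geometric growth of $t_j$. Hence there are $n^{\poly(1/\delta)}$ states.

Our system has a variable $\mu_v(s,j)\ge0$ for the probability that $v$ has state $s$ and chooses $j$. If $L_v=\emptyset$, we require $\sum_j\mu_v(\emptyset,j)=1$. Otherwise let $v'$ be the last vertex of $L_v$. Then $L_v\subseteq L_{v'}\cup\{v'\}$, so the state of $v$ is determined by the state, choice and coin of $v'$. We require
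\[\sum_j\mu_v(s,j)=\sum_{s',j'}\mu_{v'}(s',j')\Pr[s\mid s',j']\qquad\text{for each }s,\]
where the transition probabilities are known constants. Every policy gives a solution of these equations. Conversely, given a solution, let $v$ in state $s$ choose $j$ with probability proportional to $\mu_v(s,j)$. By induction along the ordering, this policy realizes $\mu$. Finally we require $x_{vj}=\sum_s\mu_v(s,j)$ for $v\in U$ and $j\le h$, and that the expected number of alarms is at most $\eta$. Both conditions are linear.

For (a), use the policy that follows the given assignment, choosing $\infty$ in place of blocks beyond $h$. If $v$ chooses $j$, then fewer than $b_j$ vertices of $L_v$ did so. For $j<j_0$ there is no alarm. For $j\ge j_0$, an alarm needs $(1+\delta)\lambda$ heads when at most $\lambda$ are expected. This has probability at most $e^{-\delta^2\lambda/3}\le\eta/n$.

For (b), run the policy given by a solution $\mu$. An alarm occurs with probability at most $\eta$. Fix $v$ and $j$, and consider the coins of the vertices of $K_v\cap U$ that choose $j$. If there is no alarm, at most $k_j$ of them show heads. This settles the case $j<j_0$.

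Let $j\ge j_0$. Whether a coin belongs to this sequence is decided before it is tossed. So the sequence, extended by extra tosses if necessary, is independent with heads probability $\rho_j$. Suppose there is no alarm and more than $(1+3\delta)b_j$ vertices of $K_v\cap U$ choose $j$. Then the first $\lceil(1+3\delta)b_j\rceil$ coins show at most $(1+\delta)\lambda$ heads, although at least $(1+3\delta)\lambda$ are expected. Since $1+\delta\le(1-\delta)(1+3\delta)$, this has probability at most $e^{-\delta^2\lambda/2}$. A union bound over $(v,j)$ finishes the proof.\qed
\end{proof}

The set $U(x)$ depends on the solution we are looking for. The ellipsoid method resolves this circularity.

\begin{lemma}\label{lem:solve}
Within the time bound of Theorem~\ref{thm:general}, we can either conclude that $OPT=\infty$ or find $x\in P\cap P_{U(x)}$ with $f(x)\le OPT$.
\end{lemma}
\begin{proof}
Scale the finite costs to integers. For an integer $B$, let $\Pi_B$ be the convex hull of the $1$-feasible assignments of cost at most $B$. Emptiness of a $0/1$ polytope can be decided in oracle-polynomial time from a separation oracle \cite{GLS}. We run that algorithm and answer a query $x$ as follows. If $x\notin P$ or $f(x)>B$, return a violated inequality. Otherwise, if $x\notin P_{U(x)}$, return an inequality separating $x$ from $P_{U(x)}$, found by LP duality. It is valid for $\Pi_B$ by Lemma~\ref{lem:memory}(a). In the remaining case, stop and accept $x$.

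If no point is accepted, then all answers were valid both for $\Pi_B$ and for the empty polytope. The algorithm must therefore report emptiness, and $\Pi_B=\emptyset$. If this happens for a $B$ that bounds the cost of every finite-cost assignment, then $OPT=\infty$. Otherwise binary search finds a $B$ for which a point is accepted and $\Pi_{B-1}=\emptyset$. Then $f(x)\le B\le OPT$.\qed
\end{proof}

\subsection{The Rounding Algorithm and Analysis}

If $OPT=\infty$, any coloring will do. Otherwise take $x$ from Lemma~\ref{lem:solve} and let $U=U(x)$.

\begin{algorithm}[H]
\caption{ThresholdRound$(x)$}\label{alg:round}
\begin{algorithmic}
\State sample $\psi$ on $U$ using Lemma~\ref{lem:memory}, and put $\psi(v)=\infty$ for $v\notin U$
\For{each $v\in V$, independently}
\State choose a threshold $i_v$ uniformly from $\{j_0+1,\dots,h\}$
\State if $\psi(v)\le i_v$, put $a(v)=\psi(v)$
\State otherwise choose $a(v)=j>i_v$ with probability $x_{vj}/(1-x_{v,\le i_v})$
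\EndFor
\end{algorithmic}
\end{algorithm}

When $x_{v,\le i_v}=1$, the second case has probability zero, so the algorithm is well defined.

\begin{lemma}\label{lem:round}
The assignment $a$ has expected cost at most $f(x)/(1-\delta)$. It is $(1+7\delta)$-feasible with probability at least $1-3\eta$.
\end{lemma}
\begin{proof}
For $v\in U$ and $i\le h$ we have $\Pr[\psi(v)>i]=1-x_{v,\le i}$. So $\Pr[a(v)=j]=x_{vj}$, whatever the threshold. For $v\notin U$ this probability is at most $x_{vj}/(1-\delta)$. This proves the cost bound.

Now condition on a $(1+3\delta)$-feasible $\psi$. The values $a(u)$ become independent. For $j\le j_0$, $a(u)=j$ implies $\psi(u)=j$, so these blocks are not overloaded. Fix $v$ and $j>j_0$, and for each possible threshold $i$ put
\[M_i=\sum_{u\in K_v}\Pr[a(u)=j\mid\psi,\ i_u=i].\]
If $i\ge j$, then $M_i$ counts the vertices of $K_v$ with $\psi(u)=j$, so $M_i\le(1+3\delta)b_j$. If $i<j$, the vertices with $x_{u,\le i}\le\delta$ contribute at most $b_j/(1-\delta)\le(1+3\delta)b_j$. By \eqref{eq:few}, the others contribute at most $t_{i+1}/\delta$. Also $\sum_{i<j}t_{i+1}\le2t_j/\delta\le2b_j/\delta^2$. Averaging over the $\delta^{-4}$ thresholds, the expected number of vertices of $K_v$ in block $j$ is at most
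\[(1+3\delta)b_j+\delta^4\sum_{i<j}\frac{t_{i+1}}\delta\le(1+5\delta)b_j.\]
Since $b_j>\lambda$, this number exceeds $(1+7\delta)b_j$ with probability at most $e^{-\delta^2\lambda/3}$. A union bound over $(v,j)$ adds $\eta$ to the failure probability of $\psi$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:general}]
By Markov's inequality, the cost is at most $\frac{1+\delta}{1-\delta}f(x)$ with probability at least $\delta/2$. Since $3\eta=\delta/4$, with probability at least $\delta/4$ this bound holds and $a$ is $(1+7\delta)$-feasible. We can check both conditions, so we repeat until they hold. Lemma~\ref{lem:color} then gives a coloring with $\phi(v)\le(1+7\delta)^3t_{a(v)}$.\qed
\end{proof}

\begin{remark}\label{rem:det}
The algorithm can be made deterministic in time $n^{2^{\poly(1/\epsilon)}}$. In Lemma~\ref{lem:memory}, take $\rho_j=1$ and $k_j=b_j$ for all $j\le h$, and forbid alarms. There are then at most $\exp(\sum_{j\le h}\sqrt{e\omega t_j})$ states, and every outcome $\psi$ is $1$-feasible. The expected cost given $\psi$ is a sum of terms for single vertices. So dynamic programming over the states finds an outcome for which it is at most its mean. The remaining choices are independent. We fix them by conditional expectations, applied to the sum of the Markov and exponential-moment bounds used above.
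\end{remark}

\section{Hardness Results}\label{sec:hard}

\subsection{The Dependence on the Accuracy}

\begin{proof}[of Theorem~\ref{thm:eth}]
Unweighted \msc is NP-hard on interval graphs \cite{Sz,Marx}, and its optimum is an integer at most $n^2$. With $\epsilon=1/(3n^2)$, the guarantee of Theorem~\ref{thm:fast} gives an optimal coloring with probability at least $2/3$. The first running time would therefore solve 3-SAT in randomized subexponential time.

For the second claim we reduce from finding a clique of size $k\ge2$ in a graph $H$. Under the hypothesis, this cannot be done in time $g(k)|V(H)|^{o(k)}$ \cite{CHKX}. Let $\ell=8\lceil\ln|V(H)|\rceil$. The greedy construction gives at least $e^{\ell/8}$ binary words of length $\ell$ at pairwise distance at least $\ell/4$. Viewing a word as a set of (position, bit) pairs, we obtain $\ell$-subsets $C_z$, $z\in V(H)$, of a $2\ell$-element set, with $|C_z\setminus C_{z'}|\ge\ell/4$ for $z\ne z'$. Say that an $\ell$-subset $A$ \emph{encodes} $z$ if $|A\setminus C_z|<\ell/8$. It encodes at most one vertex.

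Put $N=k\ell$. Take a clique $X$ made of $k$ copies $X_1,\dots,X_k$ of the $2\ell$-element set, and give its vertices deadline $2N$. A \emph{test} $(Q,c)$, for $Q\subseteq X$, is a new clique of $N-c$ vertices with deadline $N$, each adjacent to all of $Q$. Add the following tests:
\begin{itemize}
\item $(X\setminus X_i,\ N-\ell)$ for each $i$;
\item $(A\cup A',\ 2\ell-\ell/8)$ for all $i<i'$ and all $\ell$-subsets $A\subseteq X_i$, $A'\subseteq X_{i'}$ that do not encode the two ends of an edge of $H$.
\end{itemize}
The resulting graph is chordal and has size $|V(H)|^{O(1)}$. Call a vertex of $X$ \emph{low} if its color is at most $N$.

If $z_1,\dots,z_k$ form a clique, color $X$ with $1,\dots,2N$ so that the low vertices of $X_i$ form $C_{z_i}$. For each test $(Q,c)$, at most $c$ vertices of $Q$ are low. So all deadlines can be met.

Conversely, let $\epsilon=1/(60k)$ and $\Delta=\epsilon N=\ell/60$. Suppose all deadlines are met within a factor $1+\epsilon$. Then $X$ has at least $N-2\Delta$ low vertices, and for each test $(Q,c)$ the set $Q$ has at most $c+\Delta$. By the first family of tests, each $X_i$ has an $\ell$-subset $A_i$ with at least $\ell-3\Delta$ low vertices. Since $2\ell-6\Delta>2\ell-\ell/8+\Delta$, no pair $A_i,A_{i'}$ occurs in the second family. Hence $A_1,\dots,A_k$ encode a clique. An algorithm as in Theorem~\ref{thm:general} thus returns targets of finite cost exactly when $H$ has a $k$-clique.\qed
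\end{proof}

\subsection{Non-Preemptive Multicoloring}

\begin{proof}[of Theorem~\ref{thm:np}]
It is NP-hard to approximate the independence number $\alpha(H)$ of a cubic graph $H$ within some constant factor greater than one \cite{AK}. Discard the components isomorphic to $K_4$. By Brooks' theorem we can find a proper coloring $i:V(H)\to\{1,2,3\}$. Put $N=|V(H)|$, so $\alpha(H)\ge N/4$. Let $c$ be a large integer constant and $M=cN$. The constants in the $O$-notation below do not depend on $c$.

\emph{Construction.} The clique of our split graph has a \emph{spacer} $s_i$ of length $M$ and class $i$ for $i=1,2,3$. It also has a unit job of class $i(u)$ for each $u\in V(H)$. A clique job of class $i$ has \emph{base weight} $(4-i)c^2$ times its length. Write each edge of $H$ as $e=uv$ with $i(u)<i(v)$, and put $k_e=i(v)-i(u)+1\in\{2,3\}$. The independent set has a job $e$ of length $k_eM$ and weight $1/k_e$. It is adjacent to $u$, to $v$, and to the spacers $s_i$ with $i<i(u)$. Finally, add to the base weight of each unit job $v$ the amount
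\[\theta_v=-1+\sum_{e=uv:\ i(u)<i(v)}(1-1/k_e)\in[-1,1].\]

For $x\in\{0,1\}^{V(H)}$, define the \emph{ideal} completion time of $u$ as $(i(u)-1+x_u)M$. The ideal start of $e=uv$ is the ideal completion time of $u$ if $(x_u,x_v)=(0,1)$, and that of $v$ otherwise. In both cases it equals $(i(v)-1+x_v-k_ex_v(1-x_u))M$. By the choice of $\theta$, the ideal cost due to the edge jobs and the amounts $\theta_u$ is $Mq(x)$, where
\[q(x)=\kappa+\sum_{uv\in E(H)}x_ux_v-\sum_u x_u.\]
Here $\kappa$ is computable, does not depend on $x$, and satisfies $|\kappa|=O(N)$. The minimum of $q$ is $\kappa-\alpha(H)$. Let $B$ be the base cost of running the clique in class order without idle time; the order within a class does not affect it. We claim that
\begin{equation}\label{eq:np}
OPT=B+M(\kappa-\alpha(H))\pm O(N^2).
\end{equation}

\emph{Upper bound.} Take $x$ minimizing $q$. Run the clique in class order, with $u$ after $s_{i(u)}$ exactly when $x_u=1$. Start $e=uv$ just after $u$ if $(x_u,x_v)=(0,1)$; it fits because $k_e$ spacers lie between $u$ and $v$. Otherwise start it just after $v$. All times are within $N$ of their ideal values.

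\emph{Lower bound.} In an optimal schedule, let $I_u$ be the time before unit job $u$ during which no clique job runs. Call $u$ \emph{misplaced} if it precedes a spacer of lower class or follows a spacer of higher class. Let $Y$ be $\sum_u I_u$ plus $M$ times the number of misplaced jobs. Each pair of clique jobs out of class order adds at least $c^2$ times the product of their lengths to the base cost. Idle time adds at least $c^2\sum_u I_u$. So the base cost is at least $B+c^2Y$. Since $C_u\le4M+I_u$, we also have $\sum_u\theta_uC_u\ge-4MN-Y$. The upper bound gives $OPT\le B+O(MN)$, so $Y=O(N^2/c)$.

Call $u$ \emph{bad} if it is misplaced or $I_u>N$, and \emph{good} otherwise. There are $O(N/c)$ bad jobs. Put $x_u=1$ exactly when $u$ follows $s_{i(u)}$. A good job finishes between $0$ and $2N$ after its ideal time. Consider $e=uv$ with both ends good. It cannot run before $u$, since at most $M+2N<2M$ slots there are free of its adjacent spacers. It can run between $u$ and $v$ only if $(x_u,x_v)=(0,1)$. So it starts no earlier than its ideal start. The ideal terms involving bad jobs have total absolute value $O(MN/c)=O(N^2)$. The corresponding actual terms sum to at least $-\sum_{u\text{ bad}}(4M+I_u)=-O(N^2)$. This proves \eqref{eq:np}.

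Since $OPT=O(c^2M^2)$, a $(1+\epsilon)$-approximation determines $\alpha(H)$ within $O(N/c+\epsilon c^3N)$. Choosing $c$ large and then $\epsilon$ small makes this an arbitrarily small fraction of $\alpha(H)$.\qed
\end{proof}

\section{Conclusion}

Weighted sums of colors in chordal graphs can be approximated arbitrarily well in near-linear time. General monotone costs can be approximated in polynomial time after an arbitrarily small stretch. The polynomials in our exponents have large degree, and we have not tried to reduce it. Theorem~\ref{thm:eth} does not determine the best degree in either case. We also leave open whether the running time of Theorem~\ref{thm:fast} can be achieved deterministically. Our proof would need an efficient construction of a sample as in Lemma~\ref{lem:dual}.

\begin{thebibliography}{99}
\bibitem{AK} Alimonti, P., Kann, V.: Some APX-completeness results for cubic graphs. Theoret. Comput. Sci. 237 (2000)
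\bibitem{AFKK} Alon, N., Fernandez de la Vega, W., Kannan, R., Karpinski, M.: Random sampling and approximation of MAX-CSPs. J. Comput. Syst. Sci. 67 (2003)
\bibitem{BY} Ben-Eliezer, O., Yogev, E.: The adversarial robustness of sampling. In: PODS (2020)
\bibitem{BDM} Bonomo, F., Dur\'an, G., Marenco, J.: Exploring the complexity boundary between coloring and list-coloring. Ann. Oper. Res. 169 (2009)
\bibitem{CFLP} Carr, R.D., Fleischer, L., Leung, V.J., Phillips, C.A.: Strengthening integrality gaps for capacitated network design and covering problems. In: SODA (2000)
\bibitem{CHKX} Chen, J., Huang, X., Kanj, I.A., Xia, G.: Strong computational lower bounds via parameterized complexity. J. Comput. Syst. Sci. 72 (2006)
\bibitem{DF} DeHaan, I., Friggstad, Z.: Approximate minimum sum colorings and maximum $k$-colorable subgraphs of chordal graphs. arXiv:2406.18835 (2024)
\bibitem{GHKS} Gandhi, R., Halld\'orsson, M.M., Kortsarz, G., Shachnai, H.: Improved bounds for scheduling conflicting jobs with minsum criteria. ACM Trans. Algorithms 4 (2008)
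\bibitem{Gol} Golumbic, M.C.: Algorithmic Graph Theory and Perfect Graphs. Academic Press (1980)
\bibitem{GLS} Gr\"otschel, M., Lov\'asz, L., Schrijver, A.: Geometric Algorithms and Combinatorial Optimization, Chapter 6. Springer (1988)
\bibitem{HK} Halld\'orsson, M.M., Kortsarz, G.: Tools for multicoloring with applications to planar graphs and partial $k$-trees. J. Algorithms 42 (2002)
\bibitem{HKS} Halld\'orsson, M.M., Kortsarz, G., Shachnai, H.: Sum coloring interval and $k$-claw free graphs with application to scheduling dependent jobs. Algorithmica 37 (2003)
\bibitem{Hw} Hwang, J.: An EPTAS for vector scheduling with time intervals. arXiv:2609.33493 (2026)
\bibitem{Marx} Marx, D.: A short proof of the NP-completeness of minimum sum interval coloring. Oper. Res. Lett. 33 (2005)
\bibitem{MQSSU} Mastrolilli, M., Queyranne, M., Schulz, A.S., Svensson, O., Uhan, N.A.: Minimizing the sum of weighted completion times in a concurrent open shop. Oper. Res. Lett. 38 (2010)
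\bibitem{Mau} Maurer, A.: A vector-contraction inequality for Rademacher complexities. In: ALT (2016). arXiv:1605.00251
\bibitem{Sz} Szkaliczki, T.: Routing with minimum wire length in the dogleg-free Manhattan model is NP-complete. SIAM J. Comput. 29 (1999)
\bibitem{YG} Yannakakis, M., Gavril, F.: The maximum $k$-colorable subgraph problem for chordal graphs. Inform. Process. Lett. 24 (1987)
\bibitem{Zin} Zinkevich, M.: Online convex programming and generalized infinitesimal gradient ascent. In: ICML (2003)
\end{thebibliography}

\end{document}
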